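\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Am}{\mathcal{A}_{m_1,m_2}}
\newcommand{\ffi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title[Coulomb ground states of two attracting phases]
{Coulomb ground states of two attracting phases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two phases of bounded total density attract themselves and each other through
Coulomb forces. Cicalese, De Luca, Novaga and Ponsiglione proved that, if at
least one self attraction is weaker than the cross attraction, the ground state
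is a ball made of a homogeneous core and a pure shell. We give a short proof,
which yields existence, shape and uniqueness together, in every dimension. It
consists in expanding one square and applying the classical Riesz inequality.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two populations that attract each other and compete for space may either mix or
separate. In \cite{CDNP}, Cicalese, De Luca, Novaga and Ponsiglione proposed a
variational model which displays both behaviors. The populations, or phases, are
densities $f_1,f_2\ge0$ on $\R^N$, with masses $m_1,m_2$ and with
$f_1+f_2\le1$. Their energy is
\[
\E(f_1,f_2)=c_{11}\,J(f_1,f_1)+c_{22}\,J(f_2,f_2)-2\,J(f_1,f_2),
\]
where $c_{11},c_{22}\le0$ and
\[
J(g,h):=\int_{\R^N}\int_{\R^N}g(x)\,h(y)\,K(x-y)\ud x\ud y .
\]
An entropic version of this model and its dynamics are studied in \cite{BBP},
and a related problem for oppositely charged phases in \cite{BKR}.

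The main result of \cite{CDNP} is the characterization of the ground states when
$K$ is the Coulomb kernel. Up to exchanging the phases, it is summarized in
Table~\ref{tab}. The difficult part is the \emph{weakly attractive case}
$c_{11}+c_{22}>-2$, which falls within the first two rows. Its model instance is
\cite[Theorem 3.9]{CDNP}: for $c_{11}=c_{22}=0$ and $m_1\le m_2$, the phases mix
in equal proportions in a ball of volume $2m_1$, and the rest of the second phase
forms a concentric shell.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
Coefficients & Ground states\\ \hline
$-1<c_{11},c_{22}\le0$ & mixed ball in a concentric pure shell (possibly empty)\\
$c_{11}\le-1<c_{22}\le 0$ & ball of phase 1 in a concentric shell of phase 2\\
$c_{11}<-1=c_{22}$ & ball of phase 1 anywhere in a full ball\\
$c_{11}=c_{22}=-1$ & any filling of a ball\\
$c_{11},c_{22}<-1$ & pure phases (adjacent intervals if $N=1$)
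\end{tabular}
\medskip
\caption{The ground states for the Coulomb kernel.}\label{tab}
\end{table}

The only earlier proof we know is the original one. It obtains a minimizer by
concentration-compactness and shows that its support is compact. It restricts the
structure of the minimizer through first variations and the maximum principle. It
then proves radial symmetry by a rearrangement in the style of Talenti \cite{Ta},
based on the coarea formula and on the isoperimetric inequality with its equality
case. Nonzero coefficients are reached by several changes of variables, and $N=1$
has its own argument.

Here we compare an arbitrary admissible pair directly with the expected
minimizer, and none of those steps is needed. The first two rows of
Table~\ref{tab} (Theorem~\ref{main}) follow from the inequality
\begin{equation}\label{intro-key}
2J(f,\rho)-J(f,f)\le 2J(B^m,B^M)-J(B^m,B^m).
\end{equation}
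Here $B^s$ is the centered ball of volume $s$, the density $0\le\rho\le1$ has
mass $M$, and $f\ge0$ has mass $m\le M$. For characteristic functions of nested
sets, \eqref{intro-key} is the improved Riesz inequality of
\cite[Corollary 3.11]{CDNP}. The authors deduce it from their theorem, and observe
that the two are equivalent once the structure of minimizers is known. We prove
\eqref{intro-key} first, and for general densities, so that no such knowledge is
required.

The idea is the following. The potential of $B^m$ is a function $\Theta$ of the
potential of $B^M$. We bound $J(f,f)$ from below by the Dirichlet principle, with
the test function $\Theta(u)$, where $u=K*\rho$. Two terms remain. One is bounded
pointwise. The other is $\int\rho\,\Psi(u)$ with $\Psi'=(\Theta')^2$. Since $\Psi$
turns out to be increasing and \emph{convex}, the ordinary Riesz inequality shows
that this term is largest for a ball.

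Several ingredients have a history. Test functions with prescribed level sets go
back to P\'olya and Szeg\H o \cite{PS}, and borrowing their profile from the ball
is in the spirit of Hersch's harmonic transplantation \cite{He}. The reduction of
convex functions to the functions $(t-\tau)^+$ is the classical device behind
majorization \cite{HLP} and the comparison of mass concentrations (see, e.g.,
\cite{VV}). The splitting of $\E$ into terms that are optimized simultaneously is
adapted from the proofs of \cite[Theorem 2.4 and Corollary 3.10]{CDNP}. What is
new is the direct proof of \eqref{intro-key}. The results of \cite{CDNP} on
general kernels, including the general existence theorem, are neither used nor
reproved here.

Section~\ref{secvar} fixes the setting and recalls two classical facts.
Section~\ref{secriesz} proves \eqref{intro-key}, and Section~\ref{secground}
deduces all the entries of Table~\ref{tab}.

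\section{The variational problem}\label{secvar}

\subsection{Description of the model}

Let $N\ge1$ and let $\omega_N$ be the volume of the unit ball of $\R^N$. The
Coulomb kernel, normalized by $-\Delta K=\delta_0$, is
\[
K(x):=\begin{cases}
-\frac12|x| & \text{if } N=1,\\[2pt]
-\frac1{2\pi}\log|x| & \text{if } N=2,\\[2pt]
\frac1{N(N-2)\omega_N}|x|^{2-N} & \text{if } N\ge3.
\end{cases}
\]
For $N\ge3$ the kernel in \cite{CDNP} is a positive multiple of this one, and
has the same minimizers. Given $m_1,m_2>0$ and $c_{11},c_{22}\le0$, we minimize
$\E$ in
\[
\Am:=\Big\{(f_1,f_2):\ f_i\in L^1(\R^N),\ f_i\ge0,\ \int f_i=m_i,\
f_1+f_2\le1\Big\}.
\]
Integrals without a domain are over $\R^N$, and densities that agree a.e.\ are
identified. We write $t^\pm:=\max\{\pm t,0\}$. A set appearing as the argument of
a functional stands for its characteristic function.

For $N\le2$ the energy may be infinite, so we introduce the space
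\[
X:=\Big\{g\in L^1(\R^N)\cap L^\infty(\R^N):\ \int|g|\,K^-<\infty\Big\}.
\]
We have
\begin{equation}\label{growth}
K^+\in L^1+L^\infty,\qquad K^-(x\pm y)\le1+K^-(x)+K^-(y).
\end{equation}
Hence the integral defining $J$ converges absolutely on $X\times X$. Moreover,
$\E$ maps $\Am$ into $(-\infty,+\infty]$, terms with a zero coefficient being
omitted. If $\E(f_1,f_2)$ is finite, so is $J(f_1,f_2)$. Then
$\int f_1(x)K^-(x-y)\ud x<\infty$ for some $y$, and $f_1\in X$ by \eqref{growth}.
Likewise $f_2\in X$. Thus \emph{only pairs in $X\times X$ need to be considered.}

\subsection{Some preliminary results}

For $g\in X$ we set $V_g:=K*g$. As is well known, $V_g\in C^1(\R^N)$,
$\nabla V_g=\nabla K*g$, and
\begin{equation}\label{weak}
\int\nabla V_g\cdot\nabla w=\int g\,w\qquad\text{for all }w\in C^1_c(\R^N).
\end{equation}
If $g\ge0$ has positive mass, then, as $|x|\to\infty$,
\begin{equation}\label{infinity}
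V_g(x)\to0\quad\text{if }N\ge3,\qquad V_g(x)\to-\infty\quad\text{if }N\le2.
\end{equation}
(For $N\le2$, note that $K^+*g$ is bounded and apply Fatou's lemma to $K^-*g$.)

The next two lemmas are classical. We include the few lines needed to have them
on all of $X$ and in every dimension.

\begin{lemma}[{\bf Riesz inequality}]\label{riesz}
Let $g,h\in X$ take values in $[0,1]$ and have masses $s\ge0$ and $M>0$. Then
$J(g,h)\le J(B^s,B^M)$. Moreover, $J(h,h)=J(B^M,B^M)$ if and only if $h$ is the
characteristic function of a ball.
\end{lemma}

\begin{proof}
The inequality holds for every locally integrable, nonnegative, radially
nonincreasing kernel vanishing at infinity, and the statement on equality holds if
the kernel is also strictly decreasing. This is the Riesz rearrangement inequality
combined with the bathtub principle \cite[Theorems 3.7, 3.9 and 1.14]{LL}. It
covers $N\ge3$.

For $N\le2$ set $k(x):=\frac14e^{-|x|}$, so that $K-k$ is still radially
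decreasing. Apply the inequality to the kernel $(K-k+n)^+$, subtract $nsM$ from
both sides and let $n\to\infty$. This gives the inequality for $K-k$. Adding the
one for the strictly decreasing kernel $k$ gives both claims.
\end{proof}

\begin{lemma}[{\bf Energy of a neutral charge}]\label{field}
If $\ffi\in X$ and $\int\ffi=0$, then
\[
J(\ffi,\ffi)=\int|\nabla V_\ffi|^2 .
\]
In particular, by \eqref{weak}, $J(\ffi,\ffi)>0$ unless $\ffi=0$.
\end{lemma}

\begin{proof}
If $\ffi$ has compact support, then $V_\ffi=O(|x|^{1-N})$ and
$\nabla V_\ffi=O(|x|^{-N})$ at infinity, because $\int\ffi=0$. Take
$w=\zeta(\cdot/r)V_\ffi$ in \eqref{weak}, where $\zeta\in C_c^1(\R^N)$ equals $1$
near the origin. The term containing $\nabla\zeta$ is $O(r^{-N})$, and the identity
follows as $r\to\infty$.

In general, set $\ffi_n:=\ffi\chi_{B^n}-\big(\int_{B^n}\ffi\big)\chi_{B^1}$. By
dominated convergence, $\nabla V_{\ffi_n}\to\nabla V_\ffi$ pointwise,
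$J(\ffi_n,\ffi_n)\to J(\ffi,\ffi)$, and $J(\ffi_n-\ffi_l,\ffi_n-\ffi_l)\to0$ as
$n,l\to\infty$. By the first case, $\nabla V_{\ffi_n}$ is a Cauchy sequence in
$L^2$, and the identity passes to the limit.
\end{proof}

\section{The improved Riesz inequality}\label{secriesz}

This section contains the core of the argument. For $f,\rho\in X$ we set
\[
\G(f,\rho):=2J(f,\rho)-J(f,f).
\]

\begin{proposition}\label{key}
Let $0<m\le M$, and let $f,\rho\in X$ satisfy
\[
f\ge0,\qquad\int f=m,\qquad 0\le\rho\le1,\qquad\int\rho=M .
\]
Then $\G(f,\rho)\le\G(B^m,B^M)$, with equality if and only if $(f,\rho)$ is a
translate of $(\chi_{B^m},\chi_{B^M})$.
\end{proposition}

\begin{proof}
Set $\lambda:=m/M$ and $u:=V_\rho$. Let $U$ and $W$ be the potentials of
$\chi_{B^M}$ and $\chi_{B^m}$, respectively.

\smallskip
\emph{Step 1: the profile of the two balls.} By Gauss' law,
\[
\nabla U(x)=-\frac{\min\{\omega_N|x|^N,M\}}{N\omega_N|x|^N}\,x,\qquad
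\nabla W(x)=-\frac{\min\{\omega_N|x|^N,m\}}{N\omega_N|x|^N}\,x .
\]
In particular, $U$ is strictly decreasing in $|x|$. Let $t_0\le t_1$ be its values
on $\partial B^M$ and $\partial B^m$. Then
\begin{equation}\label{theta}
\nabla W=\theta(U)\nabla U,\qquad\text{where}\quad
\theta(t):=\begin{cases}
\lambda & \text{if } t\le t_0,\\
m/|\{U>t\}| & \text{if } t_0\le t\le t_1,\\
1 & \text{if } t\ge t_1 .
\end{cases}
\end{equation}
The function $\theta:\R\to[\lambda,1]$ is continuous and nondecreasing. Define
\begin{align*}
H(t)&:=\int_{t_0}^t(\theta(\tau)-\lambda)\ud\tau,
&\Theta(t)&:=\lambda t+H(t),\\
L(t)&:=\int_{t_0}^t(\theta(\tau)-\lambda)^2\ud\tau,
&\Psi(t)&:=\lambda^2t+2\lambda H(t)+L(t).
\end{align*}
These functions are Lipschitz and $C^1$, depend only on $N,m,M$, and satisfy
$\Theta'=\theta$ and $\Psi'=\theta^2$.

\smallskip
\emph{Step 2: expanding a square.} The set $\{u>t_0\}$ is bounded, by
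\eqref{infinity} and because $t_0>0$ when $N\ge3$. Since $H$ and $L$ vanish on
$(-\infty,t_0]$, the functions $H(u)$ and $L(u)$ belong to $C_c^1(\R^N)$. The charge
$\ffi:=f-\lambda\rho$ is neutral, so Lemma~\ref{field} and \eqref{weak} give
\begin{align*}
R&:=\int|\nabla V_f-\theta(u)\nabla u|^2
 =\int\big|\nabla V_\ffi-\nabla[H(u)]\big|^2\\
&\phantom{:}=\int|\nabla V_\ffi|^2-2\int\nabla V_\ffi\cdot\nabla[H(u)]
 +\int\nabla u\cdot\nabla[L(u)]\\
&\phantom{:}=J(\ffi,\ffi)-2\int\ffi\,H(u)+\int\rho\,L(u)\\
&\phantom{:}=J(f,f)-2\int f\,\Theta(u)+\int\rho\,\Psi(u).
\end{align*}
In the last line we used
$J(\ffi,\ffi)=J(f,f)-2\lambda\int fu+\lambda^2\int\rho u$. As
$J(f,\rho)=\int fu$, we obtain the identity
\begin{equation}\label{identity}
\G(f,\rho)=2\int f\,\big(u-\Theta(u)\big)+\int\rho\,\Psi(u)-R .
\end{equation}

\smallskip
\emph{Step 3: the two balls maximize each term of \eqref{identity}.}
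The function $t-\Theta(t)$ is nondecreasing, and constant for $t\ge t_1$. Since
$f\ge0$ has mass $m$, and $U\ge t_1$ in $B^m$,
\begin{equation}\label{first}
\int f\,\big(u-\Theta(u)\big)\le m\,\big(t_1-\Theta(t_1)\big)
=\int_{B^m}\big(U-\Theta(U)\big).
\end{equation}

For the second term, fix $\tau\in\R$ and let $s\le M$ be the mass of
$g:=\rho\chi_{\{u>\tau\}}$. By Lemma~\ref{riesz},
\begin{equation}\label{level}
\int\rho\,(u-\tau)^+=J(g,\rho)-\tau s\le\int_{B^s}(U-\tau)
\le\int_{B^M}(U-\tau)^+ .
\end{equation}
Since $\theta^2$ is nondecreasing, its derivative is a finite nonnegative measure
$\nu$, supported in $[t_0,t_1]$. Moreover,
\[
\Psi(t)=\lambda^2t+\int_\R(t-\tau)^+\ud\nu(\tau),
\]
because both sides have derivative $\theta^2$ and agree for $t\le t_0$. Integrating
\eqref{level} with respect to $\nu$, we find
\begin{equation}\label{second}
\int_{B^M}\Psi(U)-\int\rho\,\Psi(u)\ge
\lambda^2\big(J(B^M,B^M)-J(\rho,\rho)\big).
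\end{equation}

Finally, $R$ vanishes for the pair $(\chi_{B^m},\chi_{B^M})$, by \eqref{theta}. We
write \eqref{identity} for this pair and for $(f,\rho)$, and subtract. By
\eqref{first} and \eqref{second},
\begin{equation}\label{deficit}
\G(B^m,B^M)-\G(f,\rho)\ge\lambda^2\big(J(B^M,B^M)-J(\rho,\rho)\big)+R .
\end{equation}
Both terms on the right are nonnegative, which proves the inequality.

If equality holds, both terms vanish. By Lemma~\ref{riesz}, after a translation
$\rho=\chi_{B^M}$, so that $u=U$. Then $R=0$ reads
$\nabla V_f=\theta(U)\nabla U=\nabla W$, and $f=\chi_{B^m}$ by \eqref{weak}. The
converse holds because $\G$ is translation invariant.
\end{proof}

\section{The ground states}\label{secground}

\subsection{The case $\max\{c_{11},c_{22}\}>-1$}

This range contains the whole weakly attractive case $c_{11}+c_{22}>-2$.

\begin{theorem}\label{main}
Let $N\ge1$, $m_1,m_2>0$ and $c_{11},c_{22}\le0$, with
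$\max\{c_{11},c_{22}\}>-1$. Label the phases so that
\begin{equation}\label{labels}
(c_{11}+1)\,m_1\le(c_{22}+1)\,m_2,
\end{equation}
and set
\[
a:=\frac{c_{22}+1}{(c_{11}+1)^++c_{22}+1}.
\]
Then $\E$ attains its minimum in $\Am$, and the minimizers are exactly the
translates of
\begin{equation}\label{ground}
\big(a\,\chi_{B^{m_1/a}},\ \chi_{B^{m_1+m_2}}-a\,\chi_{B^{m_1/a}}\big).
\end{equation}
\end{theorem}

\begin{proof}
We have $c_{22}>-1$, since otherwise \eqref{labels} would force $c_{11}\le-1$ as
well. Hence $0<a\le1$. Set $m:=m_1/a$ and $M:=m_1+m_2$. By \eqref{labels},
\[
m=m_1+\frac{(c_{11}+1)^+}{c_{22}+1}\,m_1\le M,
\]
so the pair \eqref{ground} is admissible.

Let $(f_1,f_2)\in\Am$ have finite energy, and set $\rho:=f_1+f_2$ and $f:=f_1/a$.
We substitute $f_2=\rho-f_1$ and use
$c_{11}+c_{22}+2=(c_{22}+1)/a-(c_{11}+1)^-$. This gives
\begin{align*}
-\E(f_1,f_2)
&=|c_{22}|\,J(\rho,\rho)+2(c_{22}+1)\,J(f_1,\rho)-(c_{11}+c_{22}+2)\,J(f_1,f_1)\\
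&=|c_{22}|\,J(\rho,\rho)+a\,(c_{22}+1)\,\G(f,\rho)+(c_{11}+1)^-J(f_1,f_1).
\end{align*}
The pair \eqref{ground} corresponds to $(f,\rho)=(\chi_{B^m},\chi_{B^M})$. By
Lemma~\ref{riesz} it maximizes the first term of the last line. It also maximizes
the third, which is present only when $c_{11}<-1$, in which case $a=1$. The
coefficient of the second term is strictly positive. By Proposition~\ref{key}, that
term is maximized by the translates of \eqref{ground} and by no other pair.
\end{proof}

\begin{remark}
For $c_{11}=c_{22}=0$ we have $a=\frac12$, and Theorem~\ref{main} is
\cite[Theorem 3.9]{CDNP}. For $c_{11},c_{22}>-1$ we have
$a=\frac{c_{22}+1}{c_{11}+c_{22}+2}$, and we recover
\cite[Corollaries 3.5 and 3.12]{CDNP}, together with the case of equality in
\eqref{labels}, where the shell is empty. For $c_{11}\le-1<c_{22}$ we have $a=1$,
and we recover \cite[Proposition 3.4 and Corollary 3.10]{CDNP} and the Coulomb case
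of \cite[Theorem 2.4 (iii), (iii$'$)]{CDNP}.
\end{remark}

\subsection{The case $c_{11},c_{22}\le-1$}

The last three rows of Table~\ref{tab} are elementary. We include them for
completeness, following the ideas of
\cite[Theorem 2.4, Propositions 2.5 and 3.2]{CDNP}.

\begin{proposition}
Let $c_{11},c_{22}\le-1$.
\begin{itemize}
\item[(i)] Suppose that $\max\{c_{11},c_{22}\}=-1$ or that $N=1$. Then
$(f_1,f_2)\in\Am$ is a minimizer if and only if $f_1+f_2$, and each $f_i$ with
$c_{ii}<-1$, is the characteristic function of a ball.
\item[(ii)] If $c_{11},c_{22}<-1$, both components of any minimizer are
characteristic functions.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{riesz} to each term of
\[
-\E(f_1,f_2)=J(f_1+f_2,f_1+f_2)+|c_{11}+1|\,J(f_1,f_1)+|c_{22}+1|\,J(f_2,f_2).
\]
The terms can be maximized together: by a ball and a shell if one coefficient
vanishes, and by two adjacent intervals if $N=1$.

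For (ii), let $(f_1,f_2)$ be a minimizer. Suppose that $f_1,f_2\ge\ep>0$ on a
bounded set $D$ of positive measure. Choose $\ffi\ne0$ vanishing outside $D$, with
$|\ffi|\le\ep$ and $\int\ffi=0$. The two pairs $(f_1\pm\ffi,f_2\mp\ffi)$ are
admissible, and their average energy is
$\E(f_1,f_2)+(c_{11}+c_{22}+2)J(\ffi,\ffi)$. By Lemma~\ref{field} this contradicts
minimality, so $f_1f_2=0$.

Now suppose that $\ep\le f_1\le1-\ep$ on such a set $D$. Then $f_2=0$ on $D$, so the
pairs $(f_1\pm\ffi,f_2)$ are admissible. Their average energy is
$\E(f_1,f_2)+c_{11}J(\ffi,\ffi)$, again a contradiction. The same argument applies
to $f_2$.
\end{proof}

\section*{Conclusions and perspectives}

The weakly attractive Coulomb problem reduces to the identity \eqref{identity},
after which the Riesz inequality is the only geometric input. The argument also
gives the remainder estimate \eqref{deficit}, and it shows that the inclusion
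$E_1\subseteq E_2$ in \cite[Corollary 3.11]{CDNP} can be weakened to
$|E_1|\le|E_2|$.

The identity \eqref{identity} rests on the equation $-\Delta V_g=g$ and on the chain
rule. It therefore does not answer the question, raised in \cite{CDNP}, of which
other kernels satisfy \eqref{intro-key}. Nor does it determine the shape of the two
pure phases for $c_{11},c_{22}<-1$ and $N\ge2$, which is also left open there.

\end{document}
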